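\documentclass[aps,prd,nofootinbib,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{How large can unparticle effects in $t\to c\gamma$ and $t\to cg$ be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decays $t\to cV$, $V=\gamma,g$, induced by a scalar unparticle with
arbitrary complex couplings to the up-type quarks. For massless $u$ and $c$ quarks we
obtain the one-loop amplitudes in closed form, and we maximize the widths exactly over
the couplings for any spectral density. For couplings that respect perturbative
unitarity we then prove
$Br(t\to cV)\le(\alpha_V/8\pi^2)(1-\mu^2/m_t^2)^{-3}\,Br(t\to q\,{\cal U})$,
where $\alpha_\gamma=4\alpha/9$, $\alpha_g=4\alpha_s/3$ and $q$ is summed over $u,c$.
The inequality holds for every scaling dimension $1\le d\le2$, every ultraviolet cutoff
and every mass gap $\mu<m_t$. The top pair cross section indicates
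$Br(t\to q\,{\cal U})\le0.05$, which for a small gap gives
$Br(t\to c\gamma)\le2.1\times10^{-6}$ and $Br(t\to cg)\le9.2\times10^{-5}$.
For the equal couplings and $d=1.1$--$1.3$ previously thought to be observable, the
limits are three orders of magnitude below those of the dedicated LHC searches.
\end{abstract}

\maketitle

\section{Introduction}

The LHC has produced hundreds of millions of top quarks, and their rare decays are now
a sensitive test of the Standard Model (SM). The flavor changing neutral current decays
$t\to c\gamma$ and $t\to cg$ have SM branching ratios of order $10^{-14}$--$10^{-12}$
\cite{SM}, so any signal would mean new physics. Dedicated searches give, at 95\% C.L.
\cite{CMS,ATLAS},
\begin{equation}
Br(t\to c\gamma)<1.51\times10^{-5},\qquad Br(t\to cg)<3.7\times10^{-4}.
\label{direct}
\end{equation}
Neutral scalars with flavor changing couplings have long been known to enhance these
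decays \cite{Luke}. Constraints on a light singlet of definite mass were recently
analysed in Ref.~\cite{Hou}.

In Georgi's unparticle scenario \cite{Georgi} the scalar is replaced by an operator
$O_{\cal U}$ of dimension $d$ from a scale invariant hidden sector. Such an operator acts
as a continuum of ordinary scalars \cite{Stephanov}, and the breaking of scale invariance
can open a mass gap \cite{Fox}. The tree level decay $t\to q\,{\cal U}$ was Georgi's
first example. Unparticle loops have been studied in $b\to s\gamma$ \cite{He},
$\mu\to e\gamma$ \cite{Ding} and the top chromomagnetic moment \cite{Martinez}.
Ref.~\cite{Dahiya} gives constraints from top pair production, and Ref.~\cite{Delgado}
uses unitarity to limit unparticle production rates.

The closest earlier work is that of Aliev, Cakir and Ozansoy \cite{ACO}. They wrote the
$t\to c\gamma,cg$ amplitudes as Feynman parameter integrals and evaluated them
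numerically for equal couplings, with neither gap nor cutoff. They found branching ratios
up to $2.3\times10^{-4}$ and $4.7\times10^{-3}$, and concluded that the decays are
observable for $d<1.3$ and couplings above $0.1$.

In this work we ask how large these branching ratios can be for \emph{any} choice of the
couplings. We evaluate the integrals exactly, which corrects the numbers of
Ref.~\cite{ACO}. We then show that the loop decay is always accompanied by a much larger
tree level width $\Gamma_{\cal U}=\sum_{q=u,c}\Gamma(t\to q\,{\cal U})$. Our main result,
Eqs.~(\ref{mainW}) and (\ref{main}), is an upper bound on
$\Gamma(t\to cV)/\Gamma_{\cal U}$ that does not depend on $d$, on the cutoff, or on the
flavor structure and phases of the couplings. The loop functions for a scalar of definite
mass and the unitarity criterion are known \cite{Harnik,Allwicher}. To our knowledge the
closed forms, the optimization and the resulting bounds are new.

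\section{$t\to c\gamma,g$ decays and their upper limits}

\subsection{Decay amplitudes}

The most general non-derivative coupling of a Hermitian scalar operator to the quarks
$q_i=u,c,t$ is
\begin{equation}
{\cal L}=-\frac{O_{\cal U}}{\Lambda^{d-1}}\sum_{i,j}
\left(Y_{ij}\,\bar q_iP_Rq_j+{\rm h.c.}\right),
\label{lag}
\end{equation}
where $Y$ is a complex $3\times3$ matrix. We work to leading order in $Y$ and in the gauge
couplings. We write $m=m_t$ and set $m_u=m_c=0$, except in Eq.~(\ref{If}).

The propagator of $O_{\cal U}/\Lambda^{d-1}$ has the K\"all\'en--Lehmann form
\begin{equation}
\int d\nu(s)\,\frac{i}{k^2-s\,m^2+i0},\qquad d\nu\ge0,
\end{equation}
where $s$ is the squared mass in units of $m^2$. For exact scale invariance, Georgi's
normalization $A_d=2\pi(4\pi)^{2-2d}/[\Gamma(d)\Gamma(d-1)]$ gives
\begin{equation}
d\nu=n_d\,\eta\,s^{\eta-1}ds,\qquad \eta=d-1,\qquad
n_d=\frac1{\Gamma(d)^2}\left(\frac{m}{4\pi\Lambda}\right)^{2d-2}.
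\label{nu}
\end{equation}
For the moment we keep $\nu$ arbitrary.

For an on-shell photon or gluon with polarization $\epsilon$ and momentum $q=p-p'$, gauge
invariance allows only a dipole transition. Up to an overall phase,
\begin{equation}
M=\frac{g_V}{16\pi^2m}\,\bar u(p')\,i\sigma^{\mu\nu}\epsilon^*_\mu q_\nu
(a_RP_R+a_LP_L)\,u(p),\qquad
\Gamma(t\to cV)=\frac{\alpha_Vm}{1024\pi^4}\left(|a_R|^2+|a_L|^2\right).
\label{width}
\end{equation}
Here $g_\gamma=2e/3$ and $g_g=g_sT^a$, so that $\alpha_\gamma=4\alpha/9$ and
$\alpha_g=4\alpha_s/3$.

By the Gordon identity, $a_{R,L}$ can be read off from the terms proportional to
$2p\cdot\epsilon^*$. These come only from the diagram in which $V$ is emitted by the
internal quark, whose mass we call $m_q$. Assign Feynman parameters $y$ and $x$ to this
quark before and after the emission, and $z=1-x-y$ to the scalar. After the shift of the
loop momentum the two quark momenta are $(1-y)p-xp'$ and $(1-x)p'-yp$. The Dirac equation
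then reduces the relevant part of the numerator to
$-2p\cdot\epsilon^*[(1-z)m_q+yz\,m]$. The first term flips chirality on the internal line
and the second on the external top line. The loop integral supplies
$1/(16\pi^2[zs\,m^2+(1-z)m_q^2-yz\,m^2-i0])$. This is the known result for a scalar of
definite mass \cite{Harnik}.

With $y=v(1-z)$, an internal top quark therefore gives the two kernels
\begin{equation}
K_1(s)=\int_0^1\!dz\!\int_0^1\!dv\,\frac{(1-z)^2}{D},\qquad
K_0(s)=\int_0^1\!dz\!\int_0^1\!dv\,\frac{vz(1-z)^2}{D},\qquad
D=zs+(1-z)(1-vz),
\label{K}
\end{equation}
and an internal $u$ or $c$ quark gives
\begin{equation}
K_\ell(s)=\int_0^1dy\,\frac{y(1-y)}{s-y-i0}=s-\frac12+s(1-s)\ln\frac{s}{s-1-i0}.
\label{Kl}
\end{equation}
We define $K_+=K_1+K_0$ and $I_k=\int K_k\,d\nu$ for $k=1,0,+,\ell$. Following the
chiralities through the two vertices, we find
\begin{equation}
\begin{aligned}
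a_R&=w\,Y_{ct}+I_\ell\,(Y_{cc}Y_{tc}^*+Y_{cu}Y_{tu}^*),\\
a_L&=w^*Y_{tc}^*+I_\ell\,(Y_{cc}^*Y_{ct}+Y_{uc}^*Y_{ut}),
\end{aligned}
\qquad w=Y_{tt}I_1+Y_{tt}^*I_0 .
\label{a}
\end{equation}
The same flavor changing couplings fix the tree level width. Integrating the usual two
body width over the spectrum gives
\begin{equation}
\Gamma_{\cal U}=\frac{m}{32\pi}\,\xi^2\,T,\qquad
\xi^2=\sum_{q=u,c}\left(|Y_{qt}|^2+|Y_{tq}|^2\right),\qquad
T=\int(1-s)_+^2\,d\nu,
\label{tree}
\end{equation}
where $(x)_+=\max(x,0)$.

\subsection{Closed forms for exact scale invariance}

For the measure (\ref{nu}) with $1<d<2$ we have
$\int d\nu/(s+Q)=n_d\,\kappa\,Q^{\eta-1}$. Here and below
\begin{equation}
\kappa=\frac{\pi\eta}{\sin\pi\eta},\qquad b=\frac{\Gamma(2d)}{\Gamma(d)^2}.
\end{equation}
The numerators of $K_1$ and $K_1-K_0$ are $(1-z)^2(1-vz)^j$ with $j=0$ and $j=1$.
Integrating first over $s$ and then over $v$, we obtain
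\begin{equation}
\frac{n_d\kappa}{j+\eta}\int_0^1dz\,z^{-1-\eta}(1-z)^{1+\eta}\left[1-(1-z)^{j+\eta}\right]
=\frac{n_d\kappa}{j+\eta}\left[B(-\eta,2+\eta)-B(-\eta,2+j+2\eta)\right].
\end{equation}
The left side converges, so the Beta functions may be evaluated by analytic continuation.
They are $B(-\eta,2+\eta)=-\kappa d/\eta$, $B(-\eta,2+2\eta)=-\kappa b/(\eta d)$ and
$B(-\eta,3+2\eta)=-2\kappa b/[\eta(d+1)]$. For $I_\ell$ we set $Q=-y-i0$. The result is
\begin{equation}
\begin{aligned}
I_1&=n_d\kappa^2\,\frac{b-d^2}{d(d-1)^2},&\qquad
I_1-I_0&=n_d\kappa^2\,\frac{2b-d(d+1)}{d(d^2-1)},\\
I_\ell&=n_d\kappa\,\frac{e^{-i\pi d}}{d(d+1)},&
T&=\frac{2n_d}{d(d+1)}.
\end{aligned}
\label{closed}
\end{equation}
As $d\to1$ these tend to $\pi^2/6-1$, $1/2$, $-1/2$ and $1$, the values that
Eqs.~(\ref{K}), (\ref{Kl}) and (\ref{tree}) give for a massless scalar.

The poles at $d=2$ were attributed to the infrared in Ref.~\cite{ACO}. They come instead
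from large $s$, where $K_1\simeq(\ln s-3/2)/s$ and $K_0\simeq K_\ell\simeq1/(6s)$. This
ultraviolet sensitivity is familiar from the unparticle propagator \cite{Grinstein}. Near
$d=2$, Eq.~(\ref{closed}) is dominated by states above the range of the effective theory,
and the spectrum has to be cut off.

\subsection{The largest width for a given spectrum}

From now until the numerical analysis we take the total weight $N=\int d\nu$ to be finite.
At energies above the spectrum, the exchange of $O_{\cal U}$ is that of one real scalar
with Yukawa matrix $\hat Y=\sqrt N\,Y$. Its overall strength is
\begin{equation}
W={\rm Tr}\,\hat Y^\dagger\hat Y=N\sum_{i,j}|Y_{ij}|^2 .
\end{equation}
Perturbative unitarity requires the tree level partial waves to obey
$|{\rm Re}\,a^J|\le1/2$. For one flavor with $N_c$ colors, the $J=0$ color singlet matrix
in the helicity states $++$ and $--$ has diagonal entries $-N_cW/16\pi$ and off-diagonal
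entries $(N_c+1)W/16\pi$ (Eq.~(4.6) of Ref.~\cite{Allwicher}). The terms with $N_c$ come
from annihilation and the remaining one from exchange.

For three flavors we use states with flavor wave functions $\hat Y_{ij}/\sqrt W$ and
$\hat Y^*_{ij}/\sqrt W$. The annihilation terms are unchanged, and in the exchange term
$W$ becomes ${\rm Tr}[(\hat Y^\dagger\hat Y)^2]/W\ge0$. One eigenvalue thus has modulus at
least $2N_cW/16\pi$, and the criterion implies
\begin{equation}
W\le4\pi/3 .
\label{unit}
\end{equation}
We keep $W$ explicit in the bounds, so that another perturbativity criterion can be
substituted.

We now maximize the width at fixed $W$ and $\xi$. Equation (\ref{a}) states that
$(a_R,a_L)$ is the image of the vector $(Y_{ct},Y_{tc}^*,Y_{tu}^*,Y_{ut})$, of length
$\xi$, under the matrix
\begin{equation}
{\cal M}=\begin{pmatrix}w&I_\ell Y_{cc}&I_\ell Y_{cu}&0\\
I_\ell Y_{cc}^*&w^*&0&I_\ell Y_{uc}^*\end{pmatrix}.
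\end{equation}
Let $\zeta^2=\sum_{i,j=u,c}|Y_{ij}|^2$, so that $|Y_{tt}|^2+\zeta^2=W/N-\xi^2$. The
diagonal entries of ${\cal M}{\cal M}^\dagger$ are at most $|w|^2+\zeta^2|I_\ell|^2$, and
the off-diagonal entry is $2wY_{cc}\,{\rm Re}\,I_\ell$. Since $|w|\le|Y_{tt}|I_+$, the
larger eigenvalue is at most
\[
|Y_{tt}|^2I_+^2+\zeta^2|I_\ell|^2+2|Y_{tt}|\,\zeta\,I_+|{\rm Re}\,I_\ell|
=\max_\pm\big|\,|Y_{tt}|I_+\pm\zeta I_\ell\,\big|^2 .
\]
It follows that
\begin{equation}
|a_R|^2+|a_L|^2\le\xi^2\left(\frac WN-\xi^2\right)E,\qquad
E=\max_\theta\left|I_+\cos\theta+I_\ell\sin\theta\right|^2 .
\label{opt}
\end{equation}
This is the exact maximum. Indeed, take $Y$ real and symmetric, with no couplings to the
$u$ quark. Then $a_R=a_L=Y_{ct}(Y_{tt}I_++Y_{cc}I_\ell)$, and equality holds when
$Y_{cc}/Y_{tt}=\tan\theta$ at the maximizing angle. From its definition, $E$ satisfies
\begin{equation}
I_+^2+({\rm Re}\,I_\ell)^2\le E\le I_+^2+|I_\ell|^2 .
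\label{Ebounds}
\end{equation}
Combining Eqs.~(\ref{width}), (\ref{tree}) and (\ref{opt}), we get for $T>0$
\begin{equation}
\sup_{Y\ {\rm at\ fixed}\ W}\ \frac{\Gamma(t\to cV)}{\Gamma_{\cal U}}
=\frac{\alpha_VW}{32\pi^3}\,\Phi,\qquad \Phi=\frac{E}{NT},
\label{ratio}
\end{equation}
where the supremum is approached as $\xi\to0$.

\subsection{A bound for all dimensions, gaps and cutoffs}

The number $\Phi$ depends only on the shape of the spectrum. Let $s_0=\mu^2/m^2<1$. We
consider all spectra that vanish below $s_0$ and have a \emph{non-increasing} density
above $s_0$, possibly with a pole at $s_0$. This class contains the gapped unparticle
density $(s-s_0)^{d-2}$ of Ref.~\cite{Fox} for every $1<d\le2$, multiplied by any
non-increasing cutoff function. It also contains the particle limit $d=1$, and all sums of
such spectra with a common threshold. We will show that throughout the class
\begin{equation}
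I_+^2+|I_\ell|^2\le\frac{3NT}{(1-s_0)^3}.
\label{claim}
\end{equation}
The proof uses one estimate for each kernel, followed by a reduction to flat spectra.

\medskip\noindent\emph{The top kernel.}
By Eq.~(\ref{K}), $K_+$ is a positive superposition of functions $1/(s+Q)$ with $Q>0$. It
is therefore decreasing and convex. The Cauchy--Schwarz inequality gives
$K_+K_+''\ge2(K_+')^2$, which means that $1/K_+$ is concave. Integration over $v$ and then
$z$ yields
\begin{align}
K_+(s)&=\int_0^1dz\left(s-2+\frac2z\right)\ln\frac{zs+1-z}{zs+(1-z)^2}-\frac12\nonumber\\
&=\chi^2-2\,{\rm Li}_2(1-s)-\frac{\pi^2}3-\frac12
+(s-2)\left[1+\frac{s\ln s}{s-1}-\frac s2\ln s-\chi\sin\chi\right],
\end{align}
where $s=2+2\cos\chi$, with $0\le\chi\le\pi$ for $s\le4$ and $\chi$ imaginary for $s>4$.
We need five values:
\begin{equation}
\begin{array}{c|ccccc}
s&0&1&4&9&25\\ \hline
K_+(s)&\ 0.78987\ &\ 0.41042\ &\ 0.24049\ &\ 0.15996\ &\ 0.08746
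\end{array}
\label{values}
\end{equation}
We claim that
\begin{equation}
K_+(s)\le\frac1{2\sqrt s}\qquad(s\ge1).
\label{Ktop}
\end{equation}
At $s=1,4,9,25$ the function $1/K_+$ exceeds $2.43$, $4.15$, $6.24$, $11.4$. By concavity
it lies above the three chords $A+Cs$ that join these points. Their products $AC$ exceed
$1.06$, $1.03$ and $1.07$. Hence $A+Cs\ge2\sqrt{ACs}>2\sqrt s$, which proves
Eq.~(\ref{Ktop}) for $1\le s\le25$.

For $s\ge25$ we note that the integrand of $K_+$ increases with $v$. We set $v=1$,
substitute $Q=(1-z)^2/z$, and use $z(1-z)\le z/(1+z+z^2)=1/(Q+3)$:
\begin{equation}
K_+(s)\le\int_0^\infty dQ\,\frac{z(1-z)}{s+Q}
\le\int_0^\infty\frac{dQ}{(Q+3)(Q+s)}=\frac{\ln(s/3)}{s-3}.
\end{equation}
Multiplied by $\sqrt s$, the right side is $L/(\sqrt3\sinh L)$ with $L=\frac12\ln(s/3)$.
This decreases for $s>3$ and equals $0.482$ at $s=25$, which completes the proof of
Eq.~(\ref{Ktop}).

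\medskip\noindent\emph{The light quark kernel.}
We claim that
\begin{equation}
|K_\ell(s)|\le\pi/4\qquad(s\ge0).
\label{Klight}
\end{equation}
For $s\ge1$, $K_\ell$ is positive and decreases from $K_\ell(1)=1/2$. For $s<1$ put
$\tau=2s-1$. Then $4\,{\rm Im}\,K_\ell=\pi(1-\tau^2)$ and
\begin{equation}
4\,{\rm Re}\,K_\ell=2\tau+(1-\tau^2)\ln\frac{1+\tau}{1-\tau}
=4\tau\Big(1-\sum_{k\ge1}\frac{\tau^{2k}}{4k^2-1}\Big).
\label{ReK}
\end{equation}
The last bracket lies between $1/2$ and $1-\tau^2/3$. So Eq.~(\ref{Klight}) follows from
$16(1-\tau^2/3)^2\le\pi^2(2-\tau^2)$. This inequality holds at $\tau^2=0$ and $\tau^2=1$,
and hence between them, because in $\tau^2$ the left side is convex and the right side is
linear.

\medskip\noindent\emph{Reduction to flat spectra.}
A non-increasing integrable density is a superposition, with a positive measure
$d\omega(X)$, of unit densities on the intervals $[s_0,s_0+X]$. A pole at $s_0$ is the
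limit $X\to0$. The quantities $I_+$, $I_\ell$, $N$ and $T$ are all linear in $\nu$.
Suppose that Eq.~(\ref{claim}) holds for each interval. Then the triangle and
Cauchy--Schwarz inequalities give
\[
\sqrt{I_+^2+|I_\ell|^2}\le\sqrt{\frac{3}{(1-s_0)^3}}\int d\omega\,\sqrt{N_XT_X}
\le\sqrt{\frac{3NT}{(1-s_0)^3}} .
\]
For a single interval, $N_X=X$ and
\[
\frac{3T_X}{(1-s_0)^3}=1-\Big(1-\frac X{1-s_0}\Big)_+^3\ge1-(1-X)_+^3 .
\]
It is therefore enough to prove, for the unit density on $[s_0,s_0+X]$, that
\begin{equation}
I_+^2+|I_\ell|^2\le X\left[1-(1-X)_+^3\right].
\label{box}
\end{equation}
Since $K_+$ decreases, we may use $I_+\le\int_0^XK_+\,ds$ for any $s_0$.

\medskip\noindent\emph{The case $X\le1$.}
Convexity and Eq.~(\ref{values}) give $K_+(s)\le0.79-0.378\,s$ on $[0,1]$, so
$I_+\le X(0.79-0.189X)$. Equation (\ref{Klight}) gives $|I_\ell|^2\le0.617X^2$. Thus
Eq.~(\ref{box}) follows from
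\[
3-3X+X^2-(0.79-0.189X)^2-0.617\ge0 .
\]
The left side decreases on $[0,1]$ and exceeds $0.02$ at $X=1$.

\medskip\noindent\emph{The case $X\ge1$.}
The previous estimate at $X=1$ and Eq.~(\ref{Ktop}) give $I_+\le\sqrt X-0.399$. Hence
\begin{equation}
I_+^2\le X-0.638\sqrt X .
\label{step1}
\end{equation}
For the light quarks, $0\le{\rm Im}\,I_\ell\le\pi\int_0^1s(1-s)\,ds=\pi/6$, and
\[
{\rm Re}\,I_\ell=P(s_0+X)-P(s_0),\qquad P(s)=\int_0^1dy\,y(1-y)\ln|s-y| .
\]
The function $P$ is symmetric about $s=1/2$. Its derivative ${\rm Re}\,K_\ell$ has the sign
of $s-1/2$, by Eqs.~(\ref{Kl}) and (\ref{ReK}). Therefore
\[
-\tfrac16\ln2-\tfrac29=P(\tfrac12)\le P(s_0)\le P(1)\le P(s_0+X)\le P(1+X)
\le\tfrac16\ln(X+\tfrac12),
\]
where the last step is Jensen's inequality. Using $\ln(2X+1)\le\ln3+4(X^{1/4}-1)$, we get
\[
0\le{\rm Re}\,I_\ell\le\tfrac16\ln(2X+1)+\tfrac29\le\tfrac23X^{1/4}-0.26 ,
\]
and so
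\begin{equation}
|I_\ell|^2\le\left(\tfrac23X^{1/4}-0.26\right)^2+\frac{\pi^2}{36}\le\frac49\sqrt X .
\label{step2}
\end{equation}
The sum of Eqs.~(\ref{step1}) and (\ref{step2}) is less than $X$. This proves
Eq.~(\ref{box}), and with it Eq.~(\ref{claim}).

\medskip
Equations (\ref{Ebounds}), (\ref{ratio}) and (\ref{claim}) now give our main result. For
every spectrum in the class and every matrix $Y$,
\begin{equation}
\Gamma(t\to cV)\le\frac{3\,\alpha_VW}{32\pi^3}\,
\frac{\Gamma_{\cal U}}{(1-\mu^2/m_t^2)^3}.
\label{mainW}
\end{equation}
With the unitarity condition (\ref{unit}) this becomes
\begin{equation}
\boxed{\;Br(t\to cV)\le\frac{\alpha_V}{8\pi^2}\,
\frac{Br(t\to q\,{\cal U})}{(1-\mu^2/m_t^2)^3}\;}
\label{main}
\end{equation}

The coefficient $3$ in Eq.~(\ref{mainW}) cannot be lowered to $2$. To see this, take the
unit density on $[0,38]$, which is $d=2$ with a cutoff near $1$~TeV. Because $K_+$ is
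convex, the midpoint rule on $[0,2]$, $[2,6]$, $[6,12]$ and $[12,38]$ gives
\[
I_+\ge2K_+(1)+4K_+(4)+6K_+(9)+26K_+(25)>5.01 .
\]
Also ${\rm Re}\,I_\ell=P(38)-P(0)\ge\frac16\ln37+\frac5{36}>0.74$, and $NT=38/3$.
Equation (\ref{Ebounds}) then gives $\Phi>2.02$.

Equation (\ref{main}) loses its force as $\mu\to m_t$, where the tree level decay closes.
A second bound covers that region, and it needs no assumption on the shape of the
spectrum. In Eq.~(\ref{opt}) we have $\xi^2(W/N-\xi^2)\le W^2/(4N^2)$, and the triangle
inequality gives $E\le N^2H$, with $H$ defined below. Hence
\begin{equation}
\Gamma(t\to cV)\le\frac{\alpha_Vm\,W^2}{4096\pi^4}\,H,\qquad
H=\sup_{s\ge s_0}\left(K_+^2+|K_\ell|^2\right)<1.25 .
\label{ceiling}
\end{equation}
For $\mu\ge m_t$ both kernels are positive and decreasing, so the supremum lies at $s_0$.
The bound is then attained by a single scalar of mass $\mu$.

\subsection{Numerical analysis}

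We begin with the equal couplings $\lambda_S=\lambda_P=\lambda$ of Ref.~\cite{ACO}. They
correspond to $Y_{ij}=\lambda(1+i)$ for $i,j\in\{c,t\}$. Equation (\ref{a}) becomes
$a_{R,L}=2\lambda^2(I_0+I_\ell\pm iI_1)$, so that
\begin{equation}
\Gamma(t\to cV)=\frac{\alpha_Vm\lambda^4}{128\pi^4}\,S,\qquad
S=I_1^2+|I_0+I_\ell|^2,\qquad
\Gamma_{\cal U}=\frac{m\lambda^2}{8\pi}\,T .
\label{equal}
\end{equation}
Table~\ref{tab1} lists the values that follow from Eq.~(\ref{closed}).

\begin{table}[ht]
\caption{Values of Eqs.~(\ref{closed}) and (\ref{equal}) for the inputs of Ref.~\cite{ACO}:
$\lambda=0.5$, $\Lambda=1$~TeV, $m_t=175$~GeV, $\alpha=1/128$, $\alpha_s=0.117$ and a fixed
total width of $1.5$~GeV.\label{tab1}}
\begin{ruledtabular}
\begin{tabular}{cccccccc}
$d$&$I_1/n_d$&$I_0/n_d$&$|I_\ell|/n_d$&$Br(t\to c\gamma)$&$Br(t\to cg)$&
$Br(t\to cg)$, Ref.~\cite{ACO}&$\Gamma_{\cal U}$ (GeV)\\ \hline
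1.1&0.692&0.134&0.440&$2.6\times10^{-7}$&$1.2\times10^{-5}$&$4.7\times10^{-3}$&0.71\\
1.2&0.796&0.132&0.405&$6.8\times10^{-8}$&$3.1\times10^{-6}$&$4.9\times10^{-4}$&0.28\\
1.3&0.985&0.138&0.390&$2.0\times10^{-8}$&$9.0\times10^{-7}$&$5.7\times10^{-5}$&0.11\\
1.5&1.95&0.183&0.419&$2.6\times10^{-9}$&$1.2\times10^{-7}$&$1.1\times10^{-6}$&0.016\\
1.7&6.39&0.342&0.592&$7.9\times10^{-10}$&$3.5\times10^{-8}$&$4.2\times10^{-8}$&0.0023\\
1.9&79.7&1.36&1.66&$3.1\times10^{-9}$&$1.4\times10^{-7}$&$6.8\times10^{-9}$&0.00031\\
\end{tabular}
\end{ruledtabular}
\end{table}

Our parameter integrals agree with those of Ref.~\cite{ACO} up to phases, but our branching
ratios do not. For $d\le1.5$ their $Br(t\to cg)$ exceeds ours by a factor close to
$10^{7-4d}$, which is $400$ at $d=1.1$. Such a pure power suggests a difference in the
normalization of the mass scales. Their gluon to photon ratio is $20$, while
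$\alpha_g/\alpha_\gamma=45$; the two differ by the squared quark charge.

The charm mass does not explain the discrepancy. Its largest effect is the chirality flip
on the internal charm line, which adds $Y_{cc}Y_{ct}I_f$ to $a_R$ and
$Y_{cc}^*Y_{tc}^*I_f$ to $a_L$. For $r=m_c/m\ll1$, the steps leading to
Eq.~(\ref{closed}) give
\begin{align}
I_f&\simeq\frac{n_d\kappa r}{\eta}\int_0^1dz\,z^{-1-\eta}(1-z)^{1+\eta}
\left[r^{2\eta}(1-z)^\eta-(r^2-z-i0)^\eta\right]\nonumber\\
&\simeq\frac{n_d\kappa r}{\eta}\left[\frac\kappa\eta\Big(1-\frac bd\,r^{2\eta}\Big)
+e^{-i\pi d}\Big(\ln\frac1{r^2}-h_d-h_{d-1}\Big)\right].
\label{If}
\end{align}
Here $h_x=\psi(1+x)-\psi(1)$, and the second term of the integral was split at $z=r^2$.
For $m_c=1.2$~GeV this changes the branching ratios in Table~\ref{tab1} by $-28\%$ at
$d=1.1$ and by $+7\%$ at $d=1.5$. The correction is proportional to $Y_{cc}$ and is not
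included in our inequalities.

To turn the inequalities into numbers we need a limit on ${\cal B}=Br(t\to q\,{\cal U})$.
We use two. The extraction of the top width in Ref.~\cite{Herwig} limits non-standard
decays to ${\cal B}<0.29$ at 95\% C.L. A stronger estimate follows from the pair cross
section, by the method of Ref.~\cite{Mrenna}. In the $e\mu$ channel ATLAS measures
$829\pm15$~pb, against a prediction of $832^{+20}_{-29}\pm35$~pb \cite{ATLAStt}. Suppose
that production is as in the SM and that $t\to q\,{\cal U}$ does not feed this channel.
Adding the errors in quadrature, we then have $(1-{\cal B})^2=0.996\pm0.052$, or
${\cal B}\le0.05$ at one-sided 95\% C.L. This is our estimate and not an experimental limit.

For equal couplings we can eliminate $\lambda$ and $\Lambda$ from Eq.~(\ref{equal}). With
$\Gamma_W=\Gamma(t\to bW)$,
\begin{equation}
Br(t\to cV)=\frac{\alpha_V\Gamma_W}{2\pi^2m}\,\frac{S}{T^2}\,
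\frac{{\cal B}^2}{1-{\cal B}},
\label{equalB}
\end{equation}
where $S/T^2=0.77$, $1.27$ and $2.41$ for $d=1.1$, $1.2$ and $1.3$. This relation uses
neither a cutoff nor the unitarity condition. The resulting limits are collected in
Table~\ref{tab2}. A gap $\mu\le30$~GeV weakens the first row by less than 10\%.

\begin{table}[ht]
\caption{Upper limits on the branching ratios for $\mu=0$, with $m_t=172.5$~GeV,
$\Gamma_W=1.33$~GeV, $\alpha=1/137$ and $\alpha_s=0.108$.\label{tab2}}
\begin{ruledtabular}
\begin{tabular}{lcccc}
&\multicolumn{2}{c}{${\cal B}\le0.05$}&\multicolumn{2}{c}{${\cal B}\le0.29$}\\
&$t\to c\gamma$&$t\to cg$&$t\to c\gamma$&$t\to cg$\\ \hline
Any perturbative $Y$, $1\le d\le2$, Eq.~(\ref{main})
&$2.1\times10^{-6}$&$9.2\times10^{-5}$&$1.2\times10^{-5}$&$5.3\times10^{-4}$\\
Equal couplings, $d=1.3$, Eq.~(\ref{equalB})
&$8.1\times10^{-9}$&$3.6\times10^{-7}$&$3.7\times10^{-7}$&$1.7\times10^{-5}$\\
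Equal couplings, $d=1.1$, Eq.~(\ref{equalB})
&$2.6\times10^{-9}$&$1.2\times10^{-7}$&$1.2\times10^{-7}$&$5.2\times10^{-6}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For heavy spectra we use Eqs.~(\ref{unit}) and (\ref{ceiling}). When $\mu\ge m_t$ we have
$H<0.42$, so $Br(t\to cg)<3.5\times10^{-4}$ and $Br(t\to c\gamma)<7.8\times10^{-6}$. When
$\mu\ge2m_t$ we have $H<0.0602$, and the limits become $5.0\times10^{-5}$ and
$1.2\times10^{-6}$.

\section{Conclusions}

We have obtained the scalar unparticle contribution to $t\to c\gamma$ and $t\to cg$ in
closed form, and found its exact maximum over the couplings for any spectrum. For
perturbative couplings and a small gap, each $t\to cg$ decay is accompanied by at least
about $550$ decays $t\to q\,{\cal U}$, and each $t\to c\gamma$ decay by at least about
$24\,000$. This holds for all $1\le d\le2$ and for any cutoff. At fixed $W$ the constant in
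the bound is within a factor $3/2$ of the best possible one.

With ${\cal B}\le0.05$, the general limits lie below the direct limits (\ref{direct}) by
factors of $7$ and $4$. In the region that Ref.~\cite{ACO} identified as observable they
lie below them by a factor of $10^3$ or more. The tree level decay therefore has by far the
larger rate, and any improved limit on it tightens Eq.~(\ref{main}) in proportion.

We remark finally on the scope of these results. They are leading order statements, for
massless $u$ and $c$ quarks, about the interaction (\ref{lag}). They do not constrain local
dipole operators generated above the cutoff, or loops in which $O_{\cal U}$ couples directly
to gauge fields. A signal well above Eq.~(\ref{main}) would point to such a contribution,
to a spectrum outside the class we considered, or to nonperturbative couplings.

\end{document}
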